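# Quantum halos with arbitrarily many particles in a dipolar bilayer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo calculations have shown that bosonic dipoles in two parallel planes form halo clusters of up to six particles. We prove that such halos exist with any number of particles. Let $h$ be the layer separation and $r_0$ the dipolar length, with $h/r_0$ large. Every cluster whose layer populations differ by at most one is bound, up to $N=c(h/r_0)^3$ particles. Every bound state, of any size and composition, exceeds the halo criterion by a factor $\exp[4h^2/r_0^2-O(h/r_0)]$, uniformly in $N$. We also find the exponent of the binding energy per particle of balanced clusters in closed form, for all $N$.

## Introduction

Weak binding lets a quantum system spread far beyond the reach of its forces. Such halo states occur in nuclei, molecules and cold gases [1]. They are mostly a few-body phenomenon, because added particles bring new attractive pairs and the cluster contracts. Larger halo-like clusters have been computed in three-dimensional models tuned to a resonance [2].

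In two dimensions the contraction is very fast. Hammer and Son predicted that each added boson multiplies the binding energy of a zero-range cluster by $8.567$ [3], and Frank and Seiringer recently proved the corresponding exponential growth rate [4]. Repulsion can halt this growth. Using Bogoliubov theory, Petrov and Astrakharchik found that a mixture with competing attraction and repulsion forms a dilute liquid [5].

A bilayer of perpendicular dipoles is such a mixture. Its interlayer potential has zero integral and binds an exceptionally shallow dimer [6]. Diffusion Monte Carlo calculations found bound clusters of up to six dipoles [7], and Guijarro, Astrakharchik and Boronat showed that these are halos [8]. The same authors later found a dilute bulk liquid numerically [9]. These calculations do not determine how many particles a halo can contain.

We answer this question for the full dipolar Hamiltonian. Theorem 1 proves binding, Theorem 2 gives the energy, and Theorem 3 establishes the halo property. The energy follows from a balance between kinetic energy and running couplings, an idea taken from Ref. [3]. The main new step is a lower bound that keeps the cancellation between attraction and repulsion for every $N$. It draws on the vector-field method for Hardy inequalities [10], Dyson's use of nearest neighbours [11], and the decomposition of interactions into balls [12].

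## Hamiltonian

There are $N_A$ bosons in one layer and $N_B$ in the other, with $N=N_A+N_B$ and planar positions $x_i$. We set $\hbar=m=h=1$ and write $U=r_0/h$ and $L=4/U^2$. The model of Ref. [8] is
$$H=-\tfrac12\sum_i\nabla_i^2+\sum_{i<j}V_{ij}(|x_i-x_j|),$$
where $V_{ij}=V_+$ within a layer and $V_{ij}=V_-$ between layers:
$$V_+=\frac U{r^3},\qquad V_-=U\frac{r^2-2}{(1+r^2)^{5/2}}=U\nabla^2p,\qquad p=(1+r^2)^{-1/2}.$$

Let $E$ be the bottom of the spectrum, and let $\Sigma$ be the smallest sum of such energies over all splittings into two parts. Always $E\le\Sigma$, and the cluster is *bound* if $E<\Sigma$. It is *balanced* if $|N_A-N_B|\le1$.

We use three standard facts.

- Dropping Bose symmetry does not change $E$ [13].
- A bound cluster has a normalizable internal ground state. This is the HVZ theorem, whose geometric proof [14] is unaffected by the positive core of $V_+$.
- In the plane, $\|\nabla u\|_2^2\|u\|_2^2\ge\frac{a_*}2\|u\|_4^4$, with sharp constant $a_*\approx11.70$ [15].

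Define the net coupling at length $b$, and an exponent $\Lambda_N$, by
$$\lambda(b)=\frac\pi2\left(\frac1{\ln b}-\frac1{L-\ln b}\right),\qquad \Lambda_N=L+\sqrt{L^2+\kappa^2N^2}-\kappa N,\qquad\kappa=\frac{4\pi}{a_*}.$$
The coupling vanishes at $\ln b=L/2$ and satisfies $d\lambda/d\ln b\le-4\pi/L^2$. Solving a quadratic equation gives
$$\lambda(b)=-\frac{a_*}{4N}\iff b^2=e^{\Lambda_N}.\tag1$$

We always take $e^{L/3}\le b\le e^{\sigma L}$ with a fixed $\sigma<1$. Positive constants $c,C$ may change from line to line, but never depend on $U$, $N$, $b$ or the state. The value of $U$ is taken small after all fixed parameters have been chosen.

## Structure of the bound states

For a normalized state, let $T=\sum_i\|\nabla_i\psi\|^2$. Let $\mathcal N$ count the particles that have another particle within distance $\sqrt2$. The following bounds are proved in the Method section.

**Proposition.** *For small $U$, every state of every composition satisfies the following.*

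*(a) For all $N$, $\ \langle H\rangle\ge\frac U2T+cU^7\langle\mathcal N\rangle-Ne^{-L+C/U}$.*

*(b) For fixed $a>0$ and $N\le c_aU^{-3}$, $\ \langle H\rangle\ge UT-CNe^{-L-a/U}$.*

*(c) For fixed small $\delta>0$ and $\delta L\le N\le L/\delta$, $\ \langle H\rangle\ge UT-C_\delta Ne^{-\Lambda_N+\delta L}$.*

### Pair correlations

Set $f_\pm=1$ for $r\ge b$. For $r<b$, with $\ln_+=\max(\ln,0)$, set
$$f_+=\frac{\ln_+r}{\ln b},\qquad f_-=e^{U[p(r)-p(b)]}\,\frac{L-\ln_+r}{L-\ln b}.$$
Thus $0\le f_+\le1\le f_-\le C$. Define the pair energies $e_\pm=\int(f_\pm'^2+V_\pm f_\pm^2)\,d^2x$.

For $f=e^{Up}\varphi$, integration by parts gives
$$\int(|\nabla f|^2+V_-f^2)=\int e^{2Up}\left(|\nabla\varphi|^2-U^2p'^2\varphi^2\right).\tag2$$
Here $U^2\int p'^2d^2x=2\pi/L$. The boundary terms at $r=b$ and the potential tails beyond it are $O(1/b)$. Therefore
$$e_+=\frac{2\pi}{\ln b}+O(U^3),\qquad e_-=-\frac{2\pi}{L-\ln b}+O(U^3),\qquad e_++e_-=4\lambda(b)+O(U^3).\tag3$$

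Given a set $\mathcal P$ of pairs, put $F=(\min f_+)(\max f_-)$. The minimum runs over its intralayer pairs and the maximum over its interlayer pairs, with an empty factor equal to one. Let $\omega=f_+'^2+f_-'^2+(1+r)^{-3}$, so that $\int\omega\le C$. Then
$$\tfrac12\sum_i|\nabla_iF|^2+F^2\sum_{P\in\mathcal P}V_P\le\sum_{P\in\mathcal P}(f_P'^2+V_Pf_P^2)+C\sum_{P\ne P'}\omega(r_P)\mathbf 1_{r_{P'}<b}.\tag4$$
To see this, note that $F$ is bounded and vanishes when an intralayer pair of $\mathcal P$ is closer than 1. Each pair therefore contributes at most $C\omega(r_P)$ in absolute value to either side. If no other pair is closer than $b$, its two contributions coincide.

### Binding of balanced clusters

**Theorem 1.** *There are $c,U_0>0$ such that, for $r_0/h\le U_0$, every balanced cluster with $2\le N\le c(h/r_0)^3$ is bound.*

*Proof.* Suppose the cluster is not bound. Repeated splitting writes $E$ as the total energy of at least two fragments, each a bound cluster or a single particle.

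Give each fragment the charge $q=N_A-N_B$. The charges sum to $0$ or $\pm1$, so some two fragments have $q_1q_2\le0$. Let $\mathcal P$ consist of the pairs joining these two. Its intralayer pairs outnumber its interlayer pairs by $q_1q_2$, so at least half of its pairs are interlayer.

Take $\ln b=L/2+a/U$, with $a$ fixed and so large that $e_++e_-\le-U^3$. Since $e_+>0$, we have $\sum_{\mathcal P}e_P\le-U^3$.

Let $\Psi_1,\Psi_2$ be the internal ground states of the two fragments, with energies $E_1,E_2\le0$. Part (b) of the Proposition, with parameter $2a+2$, shows that each has
$$T\le CNU^{-1}b^{-2}e^{-2/U}.$$
For two particles of one fragment and any vector $y$, Cauchy–Schwarz and the $L^4$ inequality give
$$\operatorname{Prob}(|x_i-x_j-y|<b)\le Cb\sqrt T\le C(N/U)^{1/2}e^{-1/U}.\tag5$$

Use the trial state $\Psi_1\Psi_2F\chi(R)$, where $R$ joins the two centres of mass. In the plane there are compactly supported cutoffs $\chi\uparrow1$ with $\int|\nabla\chi|^2\to0$. By the eigenvalue equations, the quadratic form of $H-E_1-E_2$ then tends to
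$$I=\int d^2R\,\Big\langle\tfrac12\sum_i|\nabla_iF|^2+F^2\sum_{\mathcal P}V_P\Big\rangle_{\Psi_1\Psi_2}.$$

The relative vectors of two distinct pairs in $\mathcal P$ differ by an internal separation in one fragment, plus possibly one in the other. The fragments are independent, so (5) bounds every error term in (4). Hence
$$I\le-U^3+CN^4(N/U)^{1/2}e^{-1/U}<0.$$
Joining the two fragments lowers the total energy below $E$, a contradiction. ∎

### Binding energy

Let $B_N=-E$ for the balanced system of $N$ particles.

**Theorem 2.** *As $h/r_0\to\infty$, uniformly in $N\ge2$,*
$$\ln\frac{B_N}N=-L-\sqrt{L^2+\kappa^2N^2}+\kappa N+o(L).\tag6$$

*Proof.* First let $\delta L\le N\le L/\delta$. Part (c) of the Proposition bounds $B_N$ from above.

For the opposite bound, take $b^2=e^{\Lambda_N+\delta^2L}$ and $R=be^{1/U}$. Choose a normalized $\phi\in C_c^\infty$ with $\|\nabla\phi\|^2\le(1+\theta)\frac{a_*}2\int\phi^4$. Let $\Psi=\prod_iR^{-1}\phi(x_i/R)$, and let $\mathcal P$ contain all pairs. The quadratic form of $H$ on $F\Psi$ is
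$$\int\Psi^2\Big(\tfrac12\sum_i|\nabla_iF|^2+F^2\sum V_P\Big)-\tfrac12\int F^2\Psi\sum_i\nabla_i^2\Psi .$$
Apply (3), (4) and $|1-F^2|\le C\sum_P\mathbf 1_{r_P<b}$. The density of a pair separation is $R^{-2}[\int\phi^4+O(\min(1,r/R))]$. The form is therefore at most
$$\frac{N^2}{R^2}\left[(1+\theta)\frac{a_*}{4N}+\lambda(b)+CU^3\right]\int\phi^4+\frac{CN^4b}{R^3}.$$
By (1), this is below $-c_\delta N/R^2$ for small $\theta$. Since $\|F\Psi\|\le C$, we obtain $B_N\ge c_\delta N/R^2$.

For $N<\delta L$, use $B_2\le B_N\le B_{\lceil\delta L\rceil}$. The known dimer exponent [6] follows in the form needed here by inserting $\varphi=[(1+\delta)L-\ln_+r]_+$ in (2), which gives $B_2\ge c_\delta e^{-2(1+\delta)L}$.

For $N>L/\delta$, part (a) gives the upper bound. Splitting off balanced groups of $2\lfloor L/2\delta\rfloor$ particles gives the lower bound.

On each of these two outer ranges $\Lambda_N$ varies by $O(\delta L)$. Letting $U\to0$ and then $\delta\to0$ proves (6). ∎

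The initial slope $\kappa$ in (6) is half the exponent of Refs. [3, 4], because half of the pairs attract. For $N\gg L$ the exponent saturates at $-L$. The corresponding length $e^{L/2}$ is the geometric mean of the force range and the dimer size, consistent with the liquid of Ref. [5].

## Quantum halo characteristics

The criterion of Refs. [1, 8] is $\langle\rho_{HR}^2\rangle/\rho_0^2>2$, where
$$\rho_{HR}^2=\frac1N\sum_{i<j}|x_i-x_j|^2,\qquad\rho_0^2=\frac1N\sum_{i<j}R_{ij}^2.$$
Here $R_{ij}$ is the outer classical turning point for an interlayer pair and zero for an intralayer pair. At negative energy $R_{ij}\le\sqrt2$, so $\rho_0^2\le N/2$.

**Theorem 3.** *There are $C,U_0>0$ such that, for $r_0/h\le U_0$ and all $N_A,N_B$, every internal state of negative energy satisfies*
$$\frac{\langle\rho_{HR}^2\rangle}{\rho_0^2}\ge e^{L-C/U},\qquad\frac{\langle\mathcal N\rangle}N\le e^{-L+C/U},\qquad\frac{|\langle H\rangle|}N\le e^{-L+C/U}.$$

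*Proof.* Part (a) of the Proposition gives the last two bounds, and also $T\le Ne^{-L+C/U}$. The hyperradius is the Euclidean norm in the $2(N-1)$-dimensional internal space. The uncertainty principle thus gives $\langle\rho_{HR}^2\rangle T\ge(N-1)^2$, and so $\langle\rho_{HR}^2\rangle/\rho_0^2\ge N/(2T)$. ∎

The theorem covers excited and imbalanced bound states as well. At a fixed large separation, no increase in particle number makes a bound cluster compact.

The clusters of Theorem 1 also satisfy the stricter definition of a halo in terms of probability. A configuration is classically allowed only if its potential energy is negative, which requires $\mathcal N\ge1$. The whole cluster is therefore in the forbidden region with probability at least $1-Ne^{-L+C/U}$.

## Conclusions

The sequence AB, ABB, AABB, AABBB, AAABBB of Ref. [8] can be continued indefinitely. Its $N$-particle member is a bound halo whenever $h\ge Cr_0N^{1/3}$. The intralayer repulsion stops the contraction at a length exponentially larger than the range of the forces, and Eq. (6) describes the approach to this limit.

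The results concern large $h/r_0$. We have not evaluated the constants, so the numerical work remains the guide for $h\approx r_0$. We also do not decide whether balanced clusters stay bound beyond $c(h/r_0)^3$ particles at fixed $h$. By Theorem 3, all that do are halos.

## Method

We now prove the Proposition. Its statements are inequalities between quadratic forms. It suffices to treat real, smooth, normalized $\psi$ with compact support away from coincident positions. Internal states follow by attaching a broad centre-of-mass wave packet.

For a field $Y=(Y_1,\dots,Y_N)$, write $\operatorname{div}Y=\sum_i\nabla_i\cdot Y_i$ and $|Y|^2=\sum_i|Y_i|^2$. Let $r_i\le s_i$ be the distances from particle $i$ to its nearest and second-nearest neighbours, in either layer, both capped at $b$.

### Fields built from discs

Let $n(z,t)$ count the particles in the open disc $D(z,t)$. For $k\ge2$, let $\tau_k(z)$ be the largest $t\le b$ with $n(z,t)\le k$. This radius is 1-Lipschitz in $z$ and in the configuration. Where $\tau_k<b$, the disc holds exactly $k$ particles for almost every $z$. Define
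$$J_k=\Big\langle\int\frac{n(n-1)}{\pi^2\tau_k^4}\,dz\Big\rangle,\qquad n=n(z,\tau_k).$$
This quantity measures the integrated squared density. The region $\tau_k=b$ contributes at most $kN/b^2$.

For pair couplings $\gamma_{ij}(t)=\gamma_{ji}(t)$ of bounded variation, put
$$X_i[\gamma,k]=\frac4\pi\sum_{j\ne i}\int_0^b\frac{\gamma_{ij}(t)\,dt}{t^5}\int dz\,(x_i-z)\,\mathbf 1\{x_i,x_j\in D(z,t),\ n(z,t)\le k\}.$$
With $m_{ij}=\max(|x_i-z|,|x_j-z|)$, we claim that
$$-\tfrac12\operatorname{div}X[\gamma,k]=\frac2\pi\int dz\sum_{\text{pairs in }D(z,\tau_k)}\left[\frac{\gamma_{ij}(\tau_k)}{\tau_k^4}-\int_{m_{ij}}^{\tau_k}\frac{d\gamma_{ij}(t)}{t^4}\right].\tag7$$

To check this, fix $z$ and a pair. The integral over $t$ ends at $b$ or at the distance to the $(k-1)$th *other* particle. This endpoint $\tau$ is independent of $x_i$ and $x_j$. With $G(m)=\int_m^\tau\gamma t^{-5}dt$, the two divergences add up to $4G+mG'$. Integration by parts in $t$ gives (7).

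We call the two terms in (7) the *stopping* and *running* terms.

For an isolated pair with separation vector $x$ of length $r$, put $\eta_t(r)=|D(0,t)\cap D(x,t)|/(\pi^2t^4)$. It satisfies $\int\eta_t\,d^2x=1$. The field is $\Gamma(r)x/r^2$ and the running term is $W(r)$, where
$$\Gamma=2\pi r^2\int_0^b\gamma\eta_t\frac{dt}t,\qquad W=-2\pi\int_0^b\eta_t\,d\gamma.$$
Since $2\pi r^2\eta_t\,dt/t$ is a probability measure on $(r/2,\infty)$,
$$\frac{\Gamma^2}{r^2}\le2\pi\int_0^b\gamma^2\eta_t\frac{dt}t.\tag8$$

### Two Hardy inequalities

**Lemma 1.** *For $2\le k\le l$ and $|\gamma_{ij}|\le1$, the field $Z=X[\gamma,l]-X[\gamma,k]$ obeys*
$$|Z_i|\le\frac{8l}{s_i},\qquad\langle|Z|^2\rangle\le Cl\max_{k\le j\le l}J_j.$$
*For $\gamma=1$, call this field $Z^{k,l}$. Then $\langle\operatorname{div}Z^{k,l}\rangle=2\pi(J_k-J_l)$. Moreover, $J_k\le C(J_l+lT)$.*

*Proof.* Let $P_i(t)$ be the fraction of centres $z\in D(x_i,t)$ with $k<n(z,t)\le l$. It vanishes for $t\le s_i/2$, and $|Z_i|\le4l\int_0^bP_it^{-2}dt$. This gives the first bound.

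Because $0\le P_i\le1$, we have $(\int P_it^{-2}dt)^2\le2\int P_it^{-3}dt$. For $l\le2k$, summing over $i$ yields
$$\langle|Z|^2\rangle\le Ck^3\Big\langle\int dz\int_{\tau_k}^bt^{-5}dt\Big\rangle\le CkJ_k.$$
For general $l$, split $(k,l]$ into dyadic intervals and use the triangle inequality.

The divergence formula is (7). For $l\le2k$, integrating it by parts gives $J_k-J_l\le C\sqrt{kJ_kT}$, and hence $\sqrt{J_k}-\sqrt{J_l}\le C\sqrt{kT}$. A dyadic sum finishes the proof. ∎

**Lemma 2.** *Let $0<w\le1$ be nonincreasing, with $|tw'|\le w/10$. Put $Q_k=\langle\int_{\tau_k<b}w(\tau_k)\tau_k^{-4}dz\rangle$. For $0<\alpha\le1/4$,*
$$\Big\langle\sum_iw(s_i)r_i^{\alpha-2}s_i^{-\alpha}\Big\rangle\le C\alpha^{-2}\left(w(0)T+Q_3+N/b^2\right).$$

*Proof.* Call the summand $A_i$. Let $j$ be the nearest neighbour of $i$, and set $Z_i=(x_i-x_j)A_i(1-r_i/s_i)$. This field vanishes where the nearest neighbour changes. Since $|\nabla_is_i|\le1$,
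$$\nabla_i\cdot Z_i\ge A_i\Big(\alpha-C\frac{r_i}{s_i}\Big)\ge\frac\alpha2A_i-\frac C\alpha\frac{w(s_i)}{s_i^2}.$$
Also $|Z_i|^2\le w(0)A_i$. Integration by parts and Cauchy–Schwarz bound $\langle\sum A_i\rangle$ by $C\alpha^{-2}[w(0)T+\langle\sum w(s_i)s_i^{-2}\rangle]$.

If $s_i<b/2$, then $3s_i/4\le\tau_2\le5s_i/4$ on $D(x_i,s_i/4)$. Particle $i$ is among the two nearest to every point of this disc, so at most two such discs overlap at a point. Thus $\langle\sum w(s_i)s_i^{-2}\rangle\le C(Q_2+N/b^2)$.

Finally, take $Z=X[w,3]-X[w,2]$. By (7),
$$\frac\pi4\operatorname{div}Z=\int_{\tau_2<b}\left[\frac{w(\tau_2)}{\tau_2^4}-\frac{3w(\tau_3)}{\tau_3^4}+3\int_{\tau_2}^{\tau_3}\frac{dw}{t^4}\right]dz.$$
Its mean is at least $Q_2/2-3Q_3-CN/b^2$. Since $w$ is nonincreasing, the argument of Lemma 1 gives $\langle|Z|^2\rangle\le Cw(0)Q_2$. Integration by parts now yields $Q_2\le C(Q_3+w(0)T+N/b^2)$. ∎

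### The many-body lower bound

Set $K=\lceil1/U\rceil$.

**Lemma 3.** *Fix $\theta,C_Y>0$. Let $Y_i$ be locally Lipschitz in $x_i$ away from coincidences, with $|Y_i|\le C_Y/s_i$. Then, for all $N_A,N_B$,*
$$\langle H\rangle\ge UT+[\lambda(b)-CU^3]J_K-\tfrac12\langle\operatorname{div}Y+(1+\theta)|Y|^2\rangle-CN/b^2,\tag9$$
*where $C$ depends only on $\sigma,\theta,C_Y$.*

*Proof.* Let $\beta=(1-MU)^{-1}$, with a constant $M$ chosen at the end. Until then, $C$ is independent of $M$, and $U$ is small depending on $M$.

*Step 1: isolated pairs.* For intralayer and interlayer pairs, respectively, take the couplings
$$g(t)=\frac1{U^{-2/3}+\beta\ln_+(t/U)},\qquad\gamma_-(t)=-\frac{\mathbf 1_{t\ge1}}{A-\beta\ln t},\qquad\frac1A=\frac{U^2}4+M'U^3.$$
Both are nonincreasing. They solve $t\gamma'=-\beta\gamma^2$ for $t>U$ and $t>1$, respectively. Put $w=g^{3/2}$. For $r\le s\le b$,
$$|\gamma_-|\le\frac CL,\qquad g\ge\frac cL,\qquad\frac{cU}{1+s}\le w(s)\le U,\qquad g(r)\le g(s)\Big(\frac sr\Big)^{1/6}.\tag{10}$$

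Let $\Gamma_\pm,W_\pm$ be the corresponding isolated-pair functions. In (8), the range $t<U$ contributes at most $U^{4/3}r^{-2}\mathbf 1_{r<2U}$. Hence
$$\tfrac12V_++W_+\ge\beta\Gamma_+^2/r^2.\tag{11}$$

The interlayer potential needs a short-range correction. Define $\Gamma_0$ by $\Gamma_0(0)=0$ and
$$\Gamma_0'/r=V_-+(2\pi/A)\eta_1-U^2p'^2-M'U^3p^3.$$
The right side has zero integral over the plane, by the choice of $A$. It follows that $\Gamma_0=Urp'+O(U^2r^2p^3)$, and so
$$\beta(\Gamma_0^2+2\Gamma_0\Gamma_-)/r^2\le U^2p'^2+(2M+C)U^3p^3.$$
Equation (8) gives $W_-\ge(2\pi/A)\eta_1+\beta\Gamma_-^2/r^2$. With $M'=2M+C$, we obtain
$$V_--\Gamma_0'/r+W_-\ge\beta(\Gamma_-+\Gamma_0)^2/r^2.\tag{12}$$

*Step 2: the many-body field.* For intralayer pairs put $\bar\gamma=\min(g,4/L)$ and $\tilde\gamma=g-\bar\gamma$. For interlayer pairs put $\bar\gamma=\gamma_-$ and $\tilde\gamma=0$. Define
$$X=X[\bar\gamma,K]+X[\tilde\gamma,3]+X^0.$$
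If the nearest neighbour $j$ of $i$ is in the other layer, set $X_i^0=\chi(r_i/s_i)\Gamma_0(r_i)(x_i-x_j)/r_i^2$. Otherwise set $X_i^0=0$. The smooth cutoff $\chi$ equals 1 below $1/4$ and 0 above $1/2$.

Completing the square gives
$$\langle H\rangle=\frac{MU}2T+\frac1{2\beta}\|\nabla\psi-\beta X\psi\|^2+\Big\langle\sum_{i<j}V_{ij}-\tfrac12\operatorname{div}X-\tfrac\beta2|X|^2\Big\rangle.\tag{13}$$

*Step 3: stopping terms.* Among $K$ particles there are at least $K^2/4-K/2$ intralayer pairs and at most $K^2/4$ interlayer pairs. Both couplings are nonincreasing, and $g(b)<4/L$. The mean stopping term of $X[\bar\gamma,K]$ is therefore at least
$$\frac\pi2\Big[g(b)+\gamma_-(b)-\frac C{KL}\Big]J_K-\frac{CN}{b^2}\ge[\lambda(b)-C_MU^3]J_K-\frac{CN}{b^2}.$$

Let $S\ge0$ be the mean stopping term of $X[\tilde\gamma,3]$. Two of any three particles share a layer. Also $w\le2U^{1/3}(g-4/L)_++CU^3$. Thus $Q_3\le C(U^{1/3}S+U^3J_3)$.

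Introduce
$$\epsilon_i=w(s_i)r_i^{-7/4}s_i^{-1/4},\qquad Z=X[\bar\gamma,K]-X[\bar\gamma,2].$$
Lemma 1 gives $|Z_i|\le CU/s_i$. Lemmas 1 and 2 together give
$$\Big\langle\sum_i\epsilon_i+|Z|^2\Big\rangle\le C\mathcal R,\qquad\mathcal R=UT+U^3J_K+U^{1/3}S+N/b^2.\tag{14}$$

*Step 4: the remaining terms.* All running terms are nonnegative. Reserve half of the intralayer repulsion. Divide every other pair term equally between the two particles of the pair.

A disc of radius $t<s_i/2$ that contains $x_i$ can contain no other particle except its nearest neighbour. Such discs contribute exactly as for an isolated pair. Larger discs contribute $O(g(s_i)/s_i)$ to $X_i-Z_i$, and likewise to the isolated-pair field. In particular,
$$|X_i-Z_i|\le Cg(r_i)/r_i.\tag{15}$$

Suppose first that $r_i<s_i/4$. Let $\Gamma_*$ be $\Gamma_+$ or $\Gamma_-+\Gamma_0$, according to the layer of the nearest neighbour. By (10) and $g+U\le C\sqrt g$,
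$$|X_i|^2\le\Gamma_*^2/r_i^2+C(\epsilon_i+|Z_i|^2).$$
The running term of this pair is at least
$$W_\pm(r_i)-2\int_{s_i/2}^bt^{-2}|d\gamma|\ge W_\pm(r_i)-C\epsilon_i.$$
By (11) or (12), the share of particle $i$ in this pair compensates $-\frac12\nabla_i\cdot X_i^0-\frac\beta2|X_i|^2$, up to $C(\epsilon_i+|Z_i|^2)$.

Suppose next that $r_i\ge s_i/4$. Then (15) gives $|X_i|^2\le C\epsilon_i+2|Z_i|^2$. The quantity $|\nabla_i\cdot X_i^0|$ and the attraction to the nearest neighbour are both at most $CU(1+s_i)^{-3}\le C\epsilon_i$.

It remains to bound the attraction to further neighbours. The share of particle $i$ is at least $-Un_i$, where $n_i$ counts those within distance $\sqrt2$. If $1\le n_i\le n_0$, then $s_i\le\sqrt2$ and $Un_i\le Cn_0\epsilon_i$.

For $n_i>n_0$, tile the plane by unit squares and assign $i$ to the fullest of the 25 squares around it. A square holding $n\ge n_0/25$ particles receives a total of at most $CUn^2$. Subdividing it shows that it contains $cn$ intralayer pairs closer than $C/\sqrt n$, whose repulsion is at least $cUn^{5/2}$. For a large absolute constant $n_0$, the reserved repulsion covers these terms.

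The last expectation in (13) is consequently at least
$$[\lambda(b)-C_MU^3]J_K+S-C\mathcal R.$$

*Step 5: the remaining kinetic energy.* We have
$$\beta^{-1}\|\nabla\psi-\beta X\psi\|^2\ge-\langle\operatorname{div}Y+\beta|Y|^2+2\beta X\cdot Y\rangle.$$
For $v=X_i-Z_i$ and any $\vartheta>0$, (10) and (15) imply
$$|Y_i||v|\le\vartheta|Y_i|^2+\vartheta^{-1/2}|Y_i|^{1/2}|v|^{3/2}\le\vartheta|Y_i|^2+C_\vartheta\epsilon_i.$$
Treat $Y\cdot Z$ by Cauchy–Schwarz. By (14), the square in (13) is at least $-\frac12\langle\operatorname{div}Y+(1+\theta)|Y|^2\rangle-C\mathcal R$.

Now choose $M$ so that $MUT/2$ exceeds the total error $CUT$ by $UT$. For small $U$, the term $S$ absorbs $CU^{1/3}S$. This proves (9). ∎

### Proof of the Proposition

*Part (a).* Take $Y=0$ and $\ln b=L/2-a/U$, with $a$ fixed and large. Then (9) gives
$$\langle H\rangle\ge UT+U^3J_K-CN/b^2.$$
Apply Lemma 2 with $w=1$ and $\alpha=1/L$, so that $s_i^{-\alpha}\ge1/e$. With Lemma 1, this gives $\langle\mathcal N\rangle\le CL^2(J_K+KT+N/b^2)$. Part (a) follows.

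*Part (b).* Take $b^2=e^{L+a/U}$, so that $\lambda(b)\ge-C_aU^3$. Let $l=\max(N,K)$, and let $k$ maximize $J_k$ over $K\le k\le l$. Choose $Y=-(c_1/l)Z^{k,l}$ and $\theta=1$.

Here $J_l\le lN/b^2$. By Lemma 1, the $Y$ term in (9) is at least
$$(\pi c_1-Cc_1^2)J_k/l-CN/b^2.$$
For small $c_1$ and $l\le c_aU^{-3}$, this absorbs the negative multiple of $J_K$.

*Part (c).* We need a field that recovers the sharp constant $a_*$. Fix a small $\theta$ and put $l=\lfloor\theta^2N\rfloor>K$. Let $\tau_*=\min_z\tau_l(z)$, and let $\mathcal J$ be the integral whose mean is $J_l$. The Lipschitz property of $\tau_l$ gives
$$\theta^4N^2/\tau_*^2\le C(\mathcal J+N^2/b^2).\tag{16}$$

Choose a smooth radial probability density $\zeta$ supported in the unit disc. Choose a smooth $\Phi$ that vanishes on $[0,1]$, with $0\le t\Phi'(t)\le1$ and $t\Phi'(t)=1$ for $t\ge2$. For a fixed length $\ell$, put $\zeta_\ell=\ell^{-2}\zeta(\cdot/\ell)$ and define
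$$\nu=\sum_i\zeta_\ell(\cdot-x_i),\qquad\nu_0=\frac{\theta^{10}N}{\ell^2},\qquad Y_i^\ell=\tfrac12\big[\nabla\zeta_\ell*\Phi(\nu/\nu_0)\big](x_i).$$
Then $|Y_i^\ell|\le C_\theta/\ell$. For large $N$, the field $Y_i^\ell$ vanishes unless $s_i\le2\ell$.

Let $G=\frac14\int\nabla\nu\cdot\nabla\Phi(\nu/\nu_0)$. Differentiation at fixed $\nu$ contributes $-2G$ to $\operatorname{div}Y^\ell$. The dependence of $\nu$ on the particles contributes at most $CN/(\nu_0\ell^4)=C_\theta/\ell^2$. Jensen's inequality gives $|Y^\ell|^2\le G$. Hence
$$-\operatorname{div}Y^\ell-(1+\theta)^2|Y^\ell|^2\ge(1-3\theta)G-C_\theta/\ell^2.\tag{17}$$

We next compare $G$ with $\mathcal J$ when $\theta\tau_*/4\le\ell\le\theta\tau_*$. The function $u=(\sqrt\nu-\sqrt{2\nu_0})_+$ has $\|u\|_2^2\le N$ and $\|\nabla u\|_2^2\le G$. Put $\hat\nu=l/[\pi(1+\theta)^2\tau_l^2]$ where $\tau_l<b$, and $\hat\nu=0$ elsewhere.

The average of $\nu$ over $D(z,(1+\theta)\tau_l)$ is at least $\hat\nu(z)$. The planar Sobolev–Poincaré inequality therefore gives
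$$\sqrt{\hat\nu}\le\sqrt{2\nu_0}+u+C\tau_l\,\mathcal M|\nabla u|,$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator. On the set $\hat\nu>\nu_1:=2\nu_0/\theta^2$, multiplying by $\sqrt{\hat\nu}$ yields
$$(1-2\theta)\hat\nu\le u^2+C\sqrt l\,\mathcal M|\nabla u|.$$
The sharp $L^4$ inequality and the $L^2$ bound on $\mathcal M$ imply
$$\int_{\hat\nu>\nu_1}\hat\nu^2\le(1+C\theta)\,2NG/a_*.$$

On the remaining set, use $|\{\hat\nu>t\}|\le N/t$, which follows from $\int n(z,r)\,dz=\pi r^2N$. With (16), this gives
$$\int_{\hat\nu\le\nu_1}\hat\nu^2\le2N\nu_1\le C\theta^2(\mathcal J+N^2/b^2).$$
Since $\mathcal J\le(1+\theta)^4\int\hat\nu^2+N^2/b^2$, we conclude that
$$G\ge(1-C\theta)\frac{a_*}{2N}\mathcal J-\frac{CN}{b^2}.\tag{18}$$

Form a convex combination $\hat Y$ of the fields with $\ell=2^j$, $j\in\mathbb Z$. Use a Lipschitz partition of unity in $\ln\tau_*$, with each weight supported where $\theta\tau_*/4\le\ell\le\theta\tau_*$. Then $|\hat Y_i|\le C_\theta/s_i$.

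Differentiating the weights costs at most $C_\theta\sqrt N/\tau_*^2$. By (16), this cost and the last term in (17) are at most $C_\theta N^{-3/2}(\mathcal J+N^2/b^2)$. Since $N\ge\delta L$ is large, (17), (18) and convexity give
$$-\tfrac12\langle\operatorname{div}\hat Y+(1+\theta)^2|\hat Y|^2\rangle\ge(1-C\theta)\frac{a_*}{4N}J_l-\frac{CN}{b^2}.$$

Let $k$ maximize $J_k$ over $K\le k\le l$. In (9), take $Y=\hat Y+Y'$ with $Y'=-a_*Z^{k,l}/(4\pi N)$, and use
$$|Y|^2\le(1+\theta)|\hat Y|^2+(1+\theta^{-1})|Y'|^2.$$
By Lemma 1, $Y'$ contributes at least $\frac{a_*}{4N}(J_k-J_l)-C\theta J_k/N$. Since $J_k\ge J_l$ and $J_k\ge J_K$,
$$\langle H\rangle\ge UT+\Big[\lambda(b)+(1-C\theta)\frac{a_*}{4N}-C_\theta U^3\Big]J_K-\frac{C_\theta N}{b^2}.$$

Finally, choose $b^2=e^{\Lambda_N-\delta L}$. By (1), $\lambda(b)+a_*/(4N)\ge2\pi\delta/L$. The bracket is therefore positive once $\theta$, and then $U$, are small enough. This proves (c). ∎

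## References

1. A. S. Jensen, K. Riisager, D. V. Fedorov and E. Garrido, Rev. Mod. Phys. **76**, 215 (2004).
2. J. von Stecher, arXiv:0909.4056; Y. Yan and D. Blume, arXiv:1508.00081.
3. H.-W. Hammer and D. T. Son, Phys. Rev. Lett. **93**, 250408 (2004). See also S. G. Rajeev, arXiv:hep-th/9905120.
4. R. L. Frank and R. Seiringer, "Large particle number asymptotics for point-interacting bosons in the plane," arXiv:2611.06669.
5. D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).
6. B. Simon, Ann. Phys. **97**, 279 (1976); M. Klawunn, A. Pikovski and L. Santos, Phys. Rev. A **82**, 044701 (2010); M. A. Baranov, A. Micheli, S. Ronen and P. Zoller, Phys. Rev. A **83**, 043602 (2011).
7. G. Guijarro, G. E. Astrakharchik, J. Boronat, B. Bazak and D. S. Petrov, Phys. Rev. A **101**, 041602 (2020).
8. G. Guijarro, G. E. Astrakharchik and J. Boronat, "Quantum halo states in two-dimensional dipolar clusters," arXiv:2101.05969.
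9. G. Guijarro, G. E. Astrakharchik and J. Boronat, "Ultradilute quantum liquid of dipolar atoms in a bilayer," arXiv:2105.13241.
10. M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev and J. Tidblom, "Many particle Hardy inequalities," arXiv:math/0608299.
11. F. J. Dyson, Phys. Rev. **106**, 20 (1957).
12. C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986).
13. E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge, 2010), Ch. 3.
14. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.
15. M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).
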